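\documentclass[a4paper, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bessel}{\Lambda^{-s}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title[A short construction of highest waves]{A short construction of highest waves for fractional Korteweg--De Vries and Degasperis--Procesi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of {\O}rke's theorems on highest periodic waves for the fractional Korteweg--De Vries and Degasperis--Procesi equations with dispersion of order $-s \in (-1,0)$. The wave is obtained directly from Schauder's fixed point theorem, without bifurcation theory. One elementary inequality for second differences gives both the compactness needed for the fixed point and the optimal $s$-H\"older regularity. The same construction serves for both equations.
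\end{abstract}

\maketitle

\section{Introduction}

Let $s \in (0,1)$, and let $\bessel$ be the Fourier multiplier with symbol $(1+\xi^2)^{-s/2}$. This note concerns the fractional Korteweg--De Vries (fKdV) equation and the fractional Degasperis--Procesi (fDP) equation,
\[
    u_t + uu_x + (\bessel u)_x = 0 \qquad \text{and} \qquad u_t + uu_x + \tfrac32 (\bessel u^2)_x = 0 .
\]
Their steady forms, for a profile $\varphi$ moving at speed $\mu$, are
\begin{equation}\label{eq:fkdv}
    -\mu\varphi + \tfrac12 \varphi^2 + \bessel \varphi = 0
\end{equation}
and
\begin{equation}\label{eq:fdp}
    -\mu\varphi + \tfrac12 \varphi^2 + \tfrac32 \bessel \varphi^2 = \kappa ,
\end{equation}
where $\kappa$ is a constant of integration. Solutions are always bounded, continuous and real-valued, and satisfy the equation at every point of $\R$. A nonconstant solution with $\max\varphi = \mu$ is called a highest wave.

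\subsection{Main results}

The following two theorems are due to {\O}rke \cite[Theorems 1.1 and 1.2]{orke}. Our contribution is their proof.

\begin{theorem}\label{thm:fkdv}
For every $s \in (0,1)$ and $P \in (0,\infty)$, equation \eqref{eq:fkdv} has a $P$-periodic highest wave $\varphi$ with speed $\mu \in (0,1)$. It is even, $s$-H\"older continuous on $\R$, smooth on $\R \setminus P\Z$ and strictly increasing on $[-P/2, 0]$. Moreover, $\varphi(0) = \mu$ and
\[
    \mu - \varphi(x) \eqsim |x|^s \qquad \text{for } |x| \ll 1 .
\]
\end{theorem}

\begin{theorem}\label{thm:fdp}
For every $s \in (0,1)$ there is a number $P_s > 0$ such that, for all $\kappa > 0$ and $0 < P \le P_s$, equation \eqref{eq:fdp} has a $P$-periodic highest wave $\varphi$ with speed $\mu > \sqrt{\kappa}$. The profile $\varphi$ has all the properties listed in Theorem~\ref{thm:fkdv}.
\end{theorem}

An explicit value of $P_s$ is given in \eqref{eq:Ps}.

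The idea is to place the crest at height $\mu$ from the start and to determine $\mu$ last. For the fKdV equation, the function $v = \mu - \varphi$ must then be a fixed point of
\[
    v \mapsto \sqrt{2\bessel v - 2(\bessel v)(0)} .
\]
This map preserves monotonicity on a half-period. It also preserves large balls of the $s$-H\"older seminorm, because $\bessel$ raises the order of second differences from $s$ to $2s$ and the square root halves it again. Schauder's theorem therefore applies at the optimal regularity. The fixed point $v = 0$ is avoided by adding a cosine term, which turns out to vanish at every fixed point.

\begin{remark}
We write $X \lesssim Y$ if $X \le CY$ with $C$ depending at most on $s$ and $P$, and $X \eqsim Y$ if this holds in both directions. The condition $|x| \ll 1$ means that $|x|$ is below a positive threshold with the same dependence.
\end{remark}

\subsection{Background}

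Ehrnstr\"om and Wahl\'en \cite{EW} constructed a highest wave for the Whitham equation as a limit along a global analytic bifurcation curve. They proved its optimal regularity in stages: first all H\"older exponents below the critical one, then the critical exponent at the crest, and finally the critical exponent everywhere by interpolation. This scheme was carried over to $\bessel$ by {\O}rke \cite{orke}, and to homogeneous symbols by Hildrum and Xue \cite{HX}. For the fDP equation, \cite{orke} needs in addition a second Fourier multiplier and a separate bound on the speed along the curve.

Finer asymptotics at the cusp of a given highest wave are proved in \cite{EMV, lien}. Direct constructions are known for the Whitham equation \cite{EGV} and for homogeneous symbols \cite{dahne}. They use a contraction around an approximate solution and are computer-assisted. We know of no earlier proof of the theorems above that avoids global bifurcation.

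Several of our ingredients are borrowed. The reflection argument in Lemma~\ref{lem:cone}, the lower bound in Lemma~\ref{lem:lower} and the bootstrap in Lemma~\ref{lem:smooth} are versions of arguments in \cite{EW, orke}. These papers also put one difference on the kernel and one on the solution, as we do in \eqref{eq:second}. The formulation in terms of $\mu - \varphi$ is the one used in \cite{EMV}. Cones of monotone profiles appear in the work of Benjamin, Bona and Bose \cite{BBB}, and perturbing a map by an element of the cone is a standard device from Krasnosel'skii's theory \cite{kras}. Proposition~\ref{prop:root} is a Glaeser-type inequality (compare \cite{glaeser, GG}), and its proof uses Marchaud's comparison of the steps $h$ and $2h$ \cite{marchaud}.

What we add is Proposition~\ref{prop:root}, which replaces the staged regularity analysis, and Proposition~\ref{prop:exist}, which replaces the bifurcation analysis. The bifurcation curves of \cite{orke} are not part of the two theorems, and our method gives no information about them.

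\subsection{Outline}

Section~\ref{sec:prelim} contains the properties of $\bessel$ that we need and the inequality for square roots. In Section~\ref{sec:fkdv} we solve a slightly more general form of the fKdV equation and prove Theorem~\ref{thm:fkdv}. In Section~\ref{sec:fdp} we deduce Theorem~\ref{thm:fdp}.

\section{Preliminaries}\label{sec:prelim}

We fix $s$ and $P$, and put $L = P/2$ and $\Delta_h f = f(\cdot + h) - f$. For bounded $f$ and $\eps \ge 0$, let
\[
    [f]_\eps = \sup_{|h| > \eps} \frac{\|\Delta_h f\|_\infty}{|h|^s} .
\]
This is finite for $\eps > 0$, and it increases to the $s$-H\"older seminorm $[f]_0$ as $\eps \searrow 0$. We denote by $\cone$ the cone of continuous, even, $P$-periodic functions that are nondecreasing on $[0, L]$.

Two classical theorems are used without proof.
\begin{itemize}
    \item[(A)] A continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem 11.1]{GT}.
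    \item[(B)] If $\alpha > 0$ and neither $\alpha$ nor $\alpha + s$ is an integer, then $\bessel$ maps $C^\alpha(\R)$ into $C^{\alpha+s}(\R)$ \cite[Chapter V, \S 4]{stein}. Here $C^\alpha(\R)$ consists of the functions with bounded derivatives up to order $\lfloor \alpha \rfloor$, the last of which is $(\alpha - \lfloor \alpha \rfloor)$-H\"older continuous.
\end{itemize}
Fact (B) is needed only for smoothness away from the crests.

\subsection{The operator \texorpdfstring{$\bessel$}{Lambda}}

The operator $\bessel$ is convolution with
\begin{equation}\label{eq:kernel}
    K(x) = \gamma \int_1^\infty e^{-\lambda|x|} (\lambda^2 - 1)^{-s/2} \, d\lambda, \qquad \gamma = \frac{\sin(\pi s/2)}{\pi} .
\end{equation}
Indeed, $e^{-\lambda|x|}$ has Fourier transform $2\lambda/(\lambda^2 + \xi^2)$, so the substitution $t = \lambda^2 - 1$ and Euler's beta integral give
\[
    \widehat K(\xi) = \gamma \int_0^\infty \frac{t^{-s/2}}{t + 1 + \xi^2} \, dt = (1 + \xi^2)^{-s/2} .
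\]
Thus $K$ is even and positive, with integral $1$. On $(0,\infty)$ it is smooth and decreasing, and it decays exponentially together with all its derivatives. On $P$-periodic functions, $\bessel$ is convolution over one period with the even kernel $K_P = \sum_{n \in \Z} K(\cdot + nP)$. In particular, it is symmetric with respect to the $L^2$ inner product on a period.

\begin{lemma}\label{lem:kernel}
Let $A = 2^{2-s}\gamma\,\Gamma(1-s)/s$. Then
\begin{itemize}
    \item[(i)] $\|\Delta_h K\|_{L^1(\R)} \le A|h|^s$ for all $h \in \R$,
    \item[(ii)] $K_P$ is strictly decreasing on $(0, L]$, and $K_P(r) - K_P(2r) \gtrsim r^{s-1}$ for $0 < r \ll 1$.
\end{itemize}
\end{lemma}

\begin{proof}
Inserting $(\lambda - 1)^2 \le \lambda^2 - 1 \le \lambda^2$ in \eqref{eq:kernel} gives
\begin{equation}\label{eq:sing}
    \gamma \int_x^\infty e^{-t} t^{-s} \, dt \le x^{1-s} K(x) \le \gamma\,\Gamma(1-s) \qquad \text{for } x > 0 .
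\end{equation}
For (i) we may take $h > 0$. As $K$ is even and decreasing in $|x|$,
\[
    \|\Delta_h K\|_{L^1(\R)} = 2\int_0^\infty \big( K(x - \tfrac h2) - K(x + \tfrac h2) \big) \, dx = 4 \int_0^{h/2} K(x) \, dx \le A h^s .
\]
The monotonicity in (ii) follows from \eqref{eq:kernel}, since
\[
    \sum_{n \in \Z} e^{-\lambda|x + nP|} = \frac{\cosh(\lambda(L - x))}{\sinh(\lambda L)} \qquad \text{for } 0 < x \le L .
\]
Finally, $K_P - K$ is bounded near the origin. By \eqref{eq:sing}, the quantity $r^{1-s}(K_P(r) - K_P(2r))$ therefore tends to $(1 - 2^{s-1})\gamma\,\Gamma(1-s) > 0$ as $r \searrow 0$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $f \in \cone$ and $F = \bessel f$. Then $F \in \cone$, and $F$ is strictly increasing on $[0, L]$ unless $f$ is constant. Moreover, for $0 < r \le L/4$,
\begin{equation}\label{eq:gain}
    F(2r) - F(r) \ge r \big( K_P(r) - K_P(2r) \big) \big( f(2r) - f(r) \big) .
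\end{equation}
\end{lemma}

\begin{proof}
Clearly $F$ is continuous, even and $P$-periodic. Let $\chi_y$ be the indicator function of $[-y, y] + P\Z$, and let $df$ be the Stieltjes measure of $f$ on $[0, L]$, which is nonnegative and has no atoms. Then
\[
    f = f(L) - \int_0^L \chi_y \, df(y) \qquad \text{and} \qquad (\bessel \chi_y)(x) = \int_{x-y}^{x+y} K_P(z) \, dz .
\]
By Fubini's theorem, for $0 \le x_1 < x_2 \le L$,
\[
    F(x_2) - F(x_1) = \int_0^L \int_{x_1}^{x_2} \big( K_P(x - y) - K_P(x + y) \big) \, dx \, df(y) .
\]
For distinct $x, y \in (0, L)$ we have $|x - y| < \min(x + y, P - x - y)$, so the integrand is positive by Lemma~\ref{lem:kernel}(ii). This proves the monotonicity statements. For $x, y \in (r, 2r)$ we have $|x - y| < r$ and $2r < x + y < L$, so the integrand is at least $K_P(r) - K_P(2r)$. This gives \eqref{eq:gain}.
\end{proof}

\subsection{The square root of \texorpdfstring{$\bessel f$}{Lambda f}}

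The next inequality is the key to both existence and regularity. It assumes no symmetry, monotonicity or periodicity.

\begin{proposition}\label{prop:root}
Let $f$ and $v \ge 0$ be bounded continuous functions such that $\frac12 v^2 - \bessel f$ is constant. Then, with $B = A(1 - 2^{s-1})^{-2}$,
\[
    [v]_\eps^2 \le B [f]_\eps \qquad \text{for every } \eps \ge 0 .
\]
\end{proposition}

\begin{proof}
It suffices to treat $\eps > 0$. Let $x \in \R$ and $|h| > \eps$, and put $v_j = v(x + jh)$ and $\eta = (A[f]_\eps)^{1/2}|h|^s$. By Lemma~\ref{lem:kernel}(i),
\begin{equation}\label{eq:second}
    \tfrac12 \big( v_0^2 - 2v_1^2 + v_2^2 \big) = \big( (\Delta_h K) * (\Delta_h f) \big)(x) \le \eta^2 .
\end{equation}
Since $v_1 \ge 0$, it follows that
\[
    \frac{v_0 + v_2}{2} \le \Big( \frac{v_0^2 + v_2^2}{2} \Big)^{1/2} \le (v_1^2 + \eta^2)^{1/2} \le v_1 + \eta .
\]
Rearranging, we obtain
\[
    v(x) - v(x + h) \le \tfrac12 \big( v(x) - v(x + 2h) \big) + \eta \le \Big( 2^{s-1}[v]_\eps + (A[f]_\eps)^{1/2} \Big) |h|^s .
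\]
Replacing $(x, h)$ by $(x + h, -h)$ changes the sign of the left-hand side, so the bound also holds for its absolute value. Hence
\[
    [v]_\eps \le 2^{s-1}[v]_\eps + (A[f]_\eps)^{1/2} .
\]
As $[v]_\eps < \infty$ and $2^{s-1} < 1$, the claim follows.
\end{proof}

\section{The fKdV equation}\label{sec:fkdv}

With $v = \mu - \varphi$, equation \eqref{eq:fkdv} becomes
\begin{equation}\label{eq:shift}
    \tfrac12 v^2 = \bessel v - \big( \mu - \tfrac12 \mu^2 \big) .
\end{equation}
To cover the fDP equation as well, we study
\begin{equation}\label{eq:reduced}
    \tfrac12 v^2 = \bessel g(v) - c, \qquad v \ge 0 .
\end{equation}
Here the constant $c \in \R$ is part of the unknown, and $g$ is a given function with
\begin{equation}\label{eq:g}
    g \in C^\infty([0, \infty)), \qquad g(0) = 0, \qquad 1 \le g' \le 3 .
\end{equation}

\subsection{Traveling-wave solutions}

We begin with the shape of solutions in the cone.

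\begin{lemma}\label{lem:lower}
A nonconstant solution $v \in \cone$ of \eqref{eq:reduced} is strictly increasing on $[0, L]$ and satisfies $v(x) \gtrsim |x|^s$ for $|x| \ll 1$.
\end{lemma}

\begin{proof}
The function $g(v)$ is a nonconstant element of $\cone$. By Lemma~\ref{lem:cone}, $v^2$ is strictly increasing on $[0, L]$, and hence so is $v$. For $0 < r \le L/4$, inequality \eqref{eq:gain} and $g' \ge 1$ give
\begin{align*}
    v(2r) \big( v(2r) - v(r) \big) &\ge \tfrac12 v(2r)^2 - \tfrac12 v(r)^2 \\
    &\ge r \big( K_P(r) - K_P(2r) \big) \big( v(2r) - v(r) \big) .
\end{align*}
We divide by $v(2r) - v(r) > 0$. Lemma~\ref{lem:kernel}(ii) then gives $v(2r) \gtrsim r^s$ for small $r$, and negative $x$ are covered by evenness.
\end{proof}

\subsection{Regularity of solutions}

The two lemmas in this subsection apply to all solutions, periodic or not.

\begin{lemma}\label{lem:holder}
Every solution of \eqref{eq:reduced} is $s$-H\"older continuous on $\R$, with $[v]_0 \le 3B$.
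\end{lemma}

\begin{proof}
For $\eps > 0$, Proposition~\ref{prop:root} gives $[v]_\eps^2 \le B[g(v)]_\eps \le 3B[v]_\eps < \infty$. Hence $[v]_\eps \le 3B$, and we let $\eps \searrow 0$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Every solution of \eqref{eq:reduced} is smooth on the open set $\Omega = \{v > 0\}$.
\end{lemma}

\begin{proof}
Suppose that $v \in C^\alpha_{\mathrm{loc}}(\Omega)$, where neither $\alpha$ nor $\alpha + s$ is an integer. Given $x_0 \in \Omega$, take $\zeta \in C_c^\infty(\Omega)$ equal to $1$ near $x_0$. Then $\bessel(\zeta g(v)) \in C^{\alpha+s}(\R)$ by (B). The function $\bessel((1 - \zeta)g(v))$ is smooth near $x_0$, because $K$ is smooth off the origin with exponentially decaying derivatives. Thus $v^2 \in C^{\alpha+s}_{\mathrm{loc}}(\Omega)$, and the same holds for $v$ since $v > 0$ on $\Omega$.

By Lemma~\ref{lem:holder} we may start this iteration from any $\alpha \in (0, s)$. We choose one for which none of the numbers $\alpha + ns$, $n = 0, 1, 2, \dots$, is an integer.
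\end{proof}

\subsection{Construction of a highest wave}

Let
\[
    \psi(x) = -\cos(2\pi x/P) \qquad \text{and} \qquad m = \big( 1 + (2\pi/P)^2 \big)^{-s/2} \in (0, 1) .
\]
Then $\psi \in \cone$ and $\bessel\psi = m\psi$.

\begin{proposition}\label{prop:exist}
Equation \eqref{eq:reduced} has a solution $v \in \cone$ with $v(0) = 0$ and $v(L) \ge m$. It is $s$-H\"older continuous on $\R$, smooth on $\R \setminus P\Z$ and strictly increasing on $[0, L]$, and $v(x) \eqsim |x|^s$ for $|x| \ll 1$.
\end{proposition}

\begin{proof}
Choose $R > 0$ so large that $B(3R + [\psi]_0) \le R^2$, and let
\[
    X = \{ v \in \cone : v(0) = 0,\ [v]_0 \le R \} .
\]
This set is nonempty and convex, and it is compact in the supremum norm by the Arzel\`a--Ascoli theorem. Its elements are nonnegative. For $v \in X$ we define
\[
    \theta(v) = \max\{ m - v(L), 0 \} \in [0, 1], \qquad f_v = g(v) + \theta(v)\psi \in \cone,
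\]
and
\[
    Tv = \sqrt{2\bessel f_v - 2(\bessel f_v)(0)} .
\]
By Lemma~\ref{lem:cone}, $Tv$ is a well-defined element of $\cone$, and it vanishes at the origin. By Proposition~\ref{prop:root},
\[
    [Tv]_0^2 \le B[f_v]_0 \le B(3R + [\psi]_0) \le R^2 .
\]
Thus $T$ maps $X$ into itself. It is continuous in the supremum norm, because $v \mapsto f_v$ and $\bessel$ are continuous in that norm and the square root is uniformly continuous. By (A), there is $v \in X$ with $Tv = v$. This means that
\[
    \tfrac12 v^2 = \bessel \big( g(v) + \theta(v)\psi \big) - c
\]
for some constant $c$.

We claim that $\theta(v) = 0$. Multiplying the last equation by $\psi$ and integrating over a period, we find
\begin{equation}\label{eq:test}
    \int_{-L}^{L} w\psi \, dx + m\,\theta(v) \int_{-L}^{L} \psi^2 \, dx = 0, \qquad \text{where } w = m\,g(v) - \tfrac12 v^2 .
\end{equation}
Suppose that $\theta(v) > 0$, so that $0 \le v < m$ everywhere. Since $g' \ge 1$, the function $t \mapsto m\,g(t) - \frac12 t^2$ is increasing on $[0, m]$, and therefore $w \in \cone$. On $[0, L]$, both $\psi$ and $w - w(L/2)$ are nonpositive to the left of $L/2$ and nonnegative to the right. As $\psi$ has mean zero and both functions are even,
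\[
    \int_{-L}^{L} w\psi \, dx = \int_{-L}^{L} \big( w - w(L/2) \big) \psi \, dx \ge 0 .
\]
This contradicts \eqref{eq:test}.

Hence $\theta(v) = 0$, so $v$ solves \eqref{eq:reduced} and $v(L) \ge m$. In particular, $v$ is nonconstant. Lemma~\ref{lem:lower} gives strict monotonicity and the lower bound at the origin. The upper bound is $v(x) = v(x) - v(0) \le R|x|^s$. Since $v > 0$ outside $P\Z$, Lemma~\ref{lem:smooth} shows that $v$ is smooth there.
\end{proof}

It remains to find the wave speed.

\begin{proof}[Proof of Theorem~\ref{thm:fkdv}]
Let $v$ be given by Proposition~\ref{prop:exist} with $g(t) = t$. Evaluating \eqref{eq:reduced} at the origin gives $c = (\bessel v)(0) > 0$. Averaging it over a period gives
\[
    c = \frac1P \int_{-L}^{L} \big( v - \tfrac12 v^2 \big) \, dx = \frac12 - \frac{1}{2P} \int_{-L}^{L} (1 - v)^2 \, dx < \frac12 .
\]
Therefore $\mu = 1 - \sqrt{1 - 2c}$ lies in $(0, 1)$ and satisfies $\mu - \frac12\mu^2 = c$. By \eqref{eq:shift}, the function $\varphi = \mu - v$ solves \eqref{eq:fkdv}. Its stated properties follow from those of $v$.
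\end{proof}

\section{The fDP equation}\label{sec:fdp}

\subsection{Periodic traveling waves}

For $\varphi = \mu(1 - v)$ we have the identity
\begin{equation}\label{eq:fdp-shift}
    -\mu\varphi + \tfrac12\varphi^2 + \tfrac32\bessel\varphi^2 = \mu^2 \Big( 1 + \tfrac12 v^2 - \bessel \big( 3v - \tfrac32 v^2 \big) \Big) .
\end{equation}
The polynomial $3t - \frac32 t^2$ has derivative between $2$ and $3$ on $[0, \frac13]$. We may therefore fix a function $g$ that satisfies \eqref{eq:g} and agrees with this polynomial on $[0, \frac13]$. With $A$ from Lemma~\ref{lem:kernel}, we set
\begin{equation}\label{eq:Ps}
    P_s = 2(18A)^{-1/s} .
\end{equation}

\subsection{Construction of a highest wave}

For periods up to $P_s$, the solution stays in the range where $g$ is the polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:fdp}]
Let $0 < P \le P_s$, and let $v$ be given by Proposition~\ref{prop:exist} for the function $g$ just chosen. Subtract \eqref{eq:reduced} at $0$ from \eqref{eq:reduced} at $L$. By Lemma~\ref{lem:kernel}(i),
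\[
    \tfrac12 v(L)^2 = \big( (\Delta_L K) * g(v) \big)(0) \le AL^s \|g(v)\|_\infty \le 3AL^s v(L) .
\]
Hence $0 \le v \le v(L) \le 6AL^s \le \frac13$, so that $g(v) = 3v - \frac32 v^2$. Moreover,
\[
    0 < c = (\bessel g(v))(0) \le g(\tfrac13) = \tfrac56 .
\]
Given $\kappa > 0$, we put $\mu = \sqrt{\kappa/(1 - c)} > \sqrt\kappa$ and $\varphi = \mu(1 - v)$. By \eqref{eq:reduced}, the right-hand side of \eqref{eq:fdp-shift} equals $\mu^2(1 - c) = \kappa$. Thus $\varphi$ solves \eqref{eq:fdp}, and its stated properties follow from those of $v$.
\end{proof}

\begin{remark}
In \cite{orke} the condition on the period is written $P \ll 2\pi/\sqrt{3^{2/s} - 1}$, where the implicit constant depends on $s$ (see the proof of Proposition 4.11 there). Theorem~\ref{thm:fdp} is the same statement with an explicit constant. Note that the proof above gives $m \le v(L) \le \frac13$ for $P = P_s$, and therefore $P_s \le 2\pi/\sqrt{3^{2/s} - 1}$.
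\end{remark}

\begin{thebibliography}{99}

\bibitem{BBB} T.~B. Benjamin, J.~L. Bona and D.~K. Bose, \emph{Solitary-wave solutions of nonlinear problems}, Philos. Trans. Roy. Soc. London Ser. A \textbf{331} (1990), 195--244.

\bibitem{dahne} J. Dahne, \emph{Highest cusped waves for the fractional KdV equations}, arXiv:2308.16579.

\bibitem{EMV} M. Ehrnstr\"om, O.~I.~H. M{\ae}hlen and K. Varholm, \emph{On the precise cusped behaviour of extreme solutions to Whitham-type equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{42} (2025), 125--162.

\bibitem{EW} M. Ehrnstr\"om and E. Wahl\'en, \emph{On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{36} (2019), 1603--1637.

\bibitem{EGV} A. Enciso, J. G\'omez-Serrano and B. Vergara, \emph{Convexity of Whitham's highest cusped wave}, arXiv:1810.10935.

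\bibitem{GG} M. Ghisi and M. Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 1001--1021.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{glaeser} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{HX} F. Hildrum and J. Xue, \emph{Periodic H\"older waves in a class of negative-order dispersive equations}, arXiv:2202.07363.

\bibitem{kras} M.~A. Krasnosel'skii, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{lien} R.~{\O}. Lien, \emph{Higher-order estimates of highest waves of the Whitham equation}, arXiv:2609.24447.

\bibitem{marchaud} A. Marchaud, \emph{Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles}, J. Math. Pures Appl. \textbf{6} (1927), 337--425.

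\bibitem{orke} M.~C. {\O}rke, \emph{Highest waves for fractional Korteweg--De Vries and Degasperis--Procesi equations}, arXiv:2201.13159.

\bibitem{stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
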